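\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
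\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Connective motives, products, and Chern characters]{Connective non-commutative motives and the uniqueness of products and Chern characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\infty$-category of connective non-commutative motives is a Dwyer--Kan localization of the $\infty$-category of additive categories and, over a commutative ring, of the ordinary category of algebras. The first statement answers two questions of Levy, Liang, and Sosnilo. The second yields a classification of all natural products and Chern characters on the higher $K$-groups of rings, with no additivity or coherence hypothesis. We also show that the comparison is sharp: over the sphere, the functor from prestable motives to localizing motives is fully faithful on bounded below objects, but is not full.
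\end{abstract}

\maketitle

\section{Introduction}

Products and Chern characters in algebraic $K$-theory have been constructed in many ways. Tabuada \cite{T} proved that Waldhausen's product, the Dennis trace, and the negative Chern character coincide with the operations supplied by non-commutative motives. He treated finite coefficients and Kassel's bivariant character in the same spirit.

Uniqueness theorems were then obtained by Blumberg--Gepner--Tabuada \cite{BGT2} and Barwick \cite{Ba}. They concern homotopy coherent transformations defined on all stable, or all Waldhausen, $\infty$-categories. They do not apply to an operation which is given only on the $K$-groups of rings. At the level of groups, see \cite{T0} for $K_0$ and \cite{Riou} for smooth schemes.

\medskip
\noindent\textbf{Question: }\textit{What are all the natural operations on the higher $K$-groups of rings? How much of the theory of motives do rings and their homomorphisms determine?}
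\medskip

We show that they determine the whole connective part of the theory, and we deduce that every operation is motivic.

\subsection*{Non-commutative motives}
Let $k$ be a connective $\mathbb E_\infty$-ring, for instance a commutative ring or the sphere $\bS$. Let $\Cat$ be the $\infty$-category of small idempotent complete stable $k$-linear categories. A functor is \emph{finitary} if it preserves filtered colimits. Let
$$U:\Cat\longrightarrow\Mot$$
be the universal finitary localizing invariant \cite{BGT1,CT}. It is symmetric monoidal, and the unit $\one$ is compact and corepresents non-connective $K$-theory. In degrees $\geq0$ it gives the same groups, products, and characters as the additive motives used in \cite{T}. Ramzi, Sosnilo, and Winges \cite{RSW} proved that $U$ is a Dwyer--Kan localization.

Put $\Calk(\cD)=\Ind(\cD)^{\omega_1}/\cD$, the quotient being taken in $\Cat$. Our main external input is Efimov's theorem \cite[Theorem 4.3]{Ef}: for $\cC,\cD\in\Cat$ with $\cC$ an $\omega_1$-compact object, the canonical map
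\begin{equation}\label{eq:Ef}
K(\Fun_k(\cC,\Calk^2\cD))\longrightarrow\hom(U\cC,U\Calk^2\cD)\simeq\hom(U\cC,U\cD)[2]
\end{equation}
is an equivalence of spectra.

\section{Statement of results}

\subsection*{Connective motives}
Let $\Add$ be the $\infty$-category of small idempotent complete additive $k$-linear $\infty$-categories. For $A\in\Add$ write $UA=U(\Perf A)$. Let $\Mot_{\geq0}\subset\Mot$ be the full subcategory of objects equivalent to some $UA$, and let $W$ be the class of morphisms inverted by $U$. A functor from $\Add$ to a stable category is \emph{localizing} if it preserves $0$ and sends $A\to E\to E/A$ to a cofiber sequence whenever $A\to E$ is fully faithful.

\begin{theorem}\label{thm:1}
Let $k$ be a connective $\mathbb E_\infty$-ring.
\begin{itemize}
\item[(i)] The functor $U$ induces an equivalence $\Add[W^{-1}]\simeq\Mot_{\geq0}$.
\item[(ii)] The subcategory $\Mot_{\geq0}\subset\Mot$ is closed under colimits and extensions.
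\item[(iii)] For every cocomplete stable $\cT$, composition with $U$ identifies colimit preserving functors $\Mot_{\geq0}\to\cT$ with finitary localizing functors $\Add\to\cT$.
\end{itemize}
\end{theorem}

By (ii), $\Mot_{\geq0}$ is presentable and prestable, so it is the connective part of its stabilization \cite[\S C.1.2]{SAG}. By (iii), for $k=\bS$ this stabilization is the category $\Mot_{\mathrm{pst}}$ of prestable motives of Levy, Liang, and Sosnilo. They ask in \cite[\S7]{LLS} whether its connective part is a Dwyer--Kan localization of $\Add$, and whether it embeds fully faithfully in $\Mot$. Theorem \ref{thm:1} answers both questions affirmatively.

\subsection*{Ordinary algebras}
In this subsection and the next, $k$ is a commutative ring. Let $\Alg$ be the ordinary category of unital $k$-algebras and not necessarily unital homomorphisms. Let $\Alg^{\mathrm{fl}}$ be its full subcategory of flat algebras.

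\begin{theorem}\label{thm:2}
The functor $U$ induces equivalences of $\infty$-categories
$$\Alg^{\mathrm{fl}}[W^{-1}]\simeq\Alg[W^{-1}]\simeq\Mot_{\geq0}.$$
\end{theorem}

Thus every morphism $UB\to UA$ is a zigzag of algebra homomorphisms, with no finiteness hypothesis on $B$. In particular, a functorial bivariant Chern character on these groups is determined by its values on homomorphisms. We also obtain an analogue of the Kan--Thurston theorem.

\begin{corollary}
Every connective dg algebra has the motive of an ordinary flat algebra. Every connective $K(\Z)$-module is the $K$-theory spectrum of a torsion-free ring.
\end{corollary}

For the second claim, note that $M\otimes_{K(\Z)}\one$ lies in $\Mot_{\geq0}$ and has $K$-theory $M$.

\subsection*{Products, Chern characters, and finite coefficients}
Fix $X_1,\ldots,X_r\in\Mot_{\geq0}$, an integer $m$, and an exact functor $E:\Mot\to\Sp$, such as $K$, $HH$, $HC^-$, or $TC$. An \emph{operation} is a family of maps of sets
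$$[X_1,UA_1]\times\cdots\times[X_r,UA_r]\longrightarrow\pi_mE\bigl(U(A_1\otimes_k\cdots\otimes_kA_r)\bigr)$$
which is natural for unital homomorphisms of flat algebras and vanishes when one of the arguments is zero.

\begin{theorem}\label{thm:3}
Every operation is of the form $(x_1,\ldots,x_r)\mapsto E(x_1\otimes\cdots\otimes x_r)(z)$ for a unique $z\in\pi_mE(X_1\otimes\cdots\otimes X_r)$.
\end{theorem}

\begin{example}[Products]
For $i,j\geq0$, the operations $K_i(A)\times K_j(B)\to K_{i+j+d}(A\otimes B)$ are the multiples of the motivic product by elements of $K_d(k)$. Over $\Z$ or a field, and for $d=0$, they are its integer multiples. Two constructions agree everywhere once they agree on the canonical classes of the $i$-fold and $j$-fold suspension rings of $k$.
\end{example}

\begin{example}[Chern characters]
For $n\geq0$, the operations $K_n\to\pi_mE$ form the group $\pi_{m-n}E(\one)$. So the Dennis trace $K_n\to HH_n$ and the Chern character $K_n\to HC_n^-$ are unique up to a scalar in $k$, in each degree separately. The range is optimal, since for $n<0$ the Dennis trace vanishes on all algebras.
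\end{example}

\begin{example}[Finite coefficients]
For $n\geq1$, the group $K_n(-;\Z/l)$ is corepresented by $(\one/l)[n-1]$. Hence the operations $K_n(-;\Z/l)\to\pi_mE$ form the group $\pi_{m-n+1}(E(\one)/l)$.
\end{example}

\subsection*{Unbounded motives}
By Theorem \ref{thm:1}, the functor $\Mot_{\mathrm{pst}}\to\Mot$ is fully faithful on bounded below objects. The authors of \cite{LLS} doubt that it is fully faithful in general. We confirm this doubt.

\begin{theorem}\label{thm:4}
For $k=\bS$, the functor $\Mot_{\mathrm{pst}}\to\Mot$ is not full.
\end{theorem}

We do not determine for which other bases this happens.

\subsection*{Sources of the method}
Using fully faithful functors as cofibrations is the idea of \cite{RSW}. Their mapping cylinder and their loop construction both leave $\Add$, and Lemma \ref{lem:L} and Proposition \ref{prop:deloop} replace them. Periodic complexes serve to bring \eqref{eq:Ef} back to additive categories. We also borrow the Karoubi--Wagoner cone, Cuntz's quasi-homomorphisms, McCarthy's use of the $S_\bullet$-construction, the Keller--Vossieck and Rickard description of stable categories as Verdier quotients, Ariotta's coherent complexes, and the classical argument for the exactness of satellites. Cyclic polytopes enter Theorem \ref{thm:4} as they do in the work of Hesselholt and Madsen \cite{HM}.

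\section{Preliminaries}

\subsection{Notations}
We write $\hom$ for mapping spectra and $[-,-]$ for $\pi_0\hom$. Large categories are localized and sheafified in a larger universe.

The category $\Add$ is compactly generated and closed symmetric monoidal, and we denote its unit by $k$. The symmetric monoidal functor $\Perf:\Add\to\Cat$ is left adjoint to the forgetful functor $\cD\mapsto\cD^\oplus$. Each $A$ is a full subcategory of $\Mod(A)=\Ind\Perf(A)$, with connective mapping spectra $A(x,y)$. The group $K_0(A)$ is its split Grothendieck group.

An \emph{embedding} is a fully faithful functor. Embeddings are stable under tensor products, pushouts, and filtered colimits, because this holds in $\Cat$; see \cite[\S2]{RSW} for pushouts. Localizing functors preserve pushouts along embeddings. A functor is \emph{dense} if every object of its target is a summand of an image.

\subsection{Extensions}\label{sub:ext}
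An \emph{extension} is a cofiber sequence $A\to E\xrightarrow{p}Q$ in $\Add$ whose first map is an embedding. It is \emph{split} if $p$ has a section. The formula for Verdier quotients gives a cofiber sequence of connective spectra
\begin{equation}\label{eq:quot}
E(x,A)\otimes_AE(A,y)\longrightarrow E(x,y)\longrightarrow Q(px,py).
\end{equation}
So $p$ is surjective on homotopy classes of maps, and kills exactly those which factor through $A$.

Conversely, let $p:E\to Q$ be dense and vanish on $A$. Then $A\to E\to Q$ is an extension provided that, for $y$ in a set of generators, the module
$$\rho y=\fib\bigl(E(-,y)\to Q(p-,py)\bigr)$$
lies in the localizing subcategory $\Mod(A)\subset\Mod(E)$.

\begin{lemma}\label{lem:lift}
Let $A\to E\to Q$ be an extension.
\begin{itemize}
\item[(i)] Every split monomorphism $py\to pz$ lifts to a split monomorphism $y\to z\oplus a$ with $a\in A$. An object of $Q$ lifts to $E$ if its class lifts to $K_0(E)$.
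\item[(ii)] For any $B\to Q$, the mapping spectra of $B\times_QE$ are pullbacks in spectra. If $B\times_QE\to B$ is dense, then $A\to B\times_QE\to B$ is an extension.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Lift the map and a retraction. Their composite differs from $\id_y$ by a map factoring through some $a$, which gives the first claim. If $[q]=[pz]-[py]$, then by density we may enlarge $y$ and $z$ so that $q\oplus py\simeq pz$. The complement of $y$ in $z\oplus a$ lifts $q$.

(ii) The pullbacks in spectra are connective by \eqref{eq:quot}. Maps between $(b,e)$ and $(0,a)$ are maps between $e$ and $a$. So the first term of \eqref{eq:quot} is the same for $B\times_QE$ as for $E$.
\end{proof}

A functor $H:\Add^\op\to\Sp_{\geq0}$ with $H(0)=0$ is \emph{left exact} if it sends extensions to fiber sequences in $\Sp_{\geq0}$. It then preserves finite products. It is \emph{split exact} if, in addition, $\pi_0H(E)\to\pi_0H(A)$ is onto for every split extension. In that case $H(E)\simeq H(A)\times H(Q)$.

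\begin{lemma}\label{lem:add}
Let $H$ be left exact, and let $f'\to f\to f''$ be an objectwise split cofiber sequence of functors $A\to P$. Then $f^*=f'^*+f''^*$ on $\pi_0H(P)$.
\end{lemma}
\begin{proof}
It suffices to treat the category $A=S_2P$ of split cofiber sequences. The quotient object gives a split extension $P\to S_2P\to P$. Hence $\pi_0H(S_2P)\to\pi_0H(P\times P)$ is injective, and on $P\times P$ the formula is clear.
\end{proof}

This applies to a localizing functor $T$ by taking $H=\tau_{\geq0}\hom(T-,TP)$.

\subsection{Cones}
For an infinite cardinal $\kappa$, let $CA\subset\Mod(A)$ consist of the summands of sums of at most $\kappa$ objects of $A$. Put
$$\Sigma A=CA/A,\qquad GA=CA\times_{\Sigma A}CA.$$
We omit $\kappa$ from the notation. By the Eilenberg swindle, left exact and localizing functors vanish on $CA\otimes B$ for every $B$.

There is an embedding $A\times A\to GA$, and we regard $A$ as its first factor. The second projection gives an extension $A\to GA\to CA$, split by the diagonal $\Delta$. By Lemma \ref{lem:lift}(i), $\Delta$ is dense. For $x=(c,c')$ and $d=\bigoplus e_j$ with $e_j\in A$, sequence \eqref{eq:quot} reads
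\begin{equation}\label{eq:G}
\textstyle\bigoplus_jGA(x,(e_j,0))\longrightarrow GA(x,\Delta d)\longrightarrow\hom(c',d),
\end{equation}
where $GA(x,(e_j,0))=\hom(c,e_j)$.

Let $R=Gk$ with $\kappa=\omega$. The embeddings $A\to GA$ and $A\to R\otimes A$ are inverted by all split exact and all localizing functors. The action $Ck\otimes A\to CA$ induces a functor $R\otimes A\to GA$ under $A$.

\begin{lemma}\label{lem:G}
If $A\to E\to Q$ is an extension, then so is $GA\to GE\to GQ$ for all large $\kappa$.
\end{lemma}
\begin{proof}
The first functor is an embedding by \eqref{eq:G}, and the second is dense. Each $\rho e$, for $e\in E$, is a connective $A$-module. Choose $\kappa$ so that all of them are realizations of simplicial objects of $CA$.

By \eqref{eq:G}, the fiber of $GE(x,\Delta d)\to GQ(px,p\Delta d)$ is an extension of $\hom(c',\bigoplus\rho e_j)$ by $\bigoplus\hom(c,\rho e_j)$. The functors $\hom(c,-)$ and $\hom(c',-)$ preserve connectivity, hence realizations of connective modules. It therefore suffices to show that the modules $x\mapsto\hom(c',a)$ and $x\mapsto\hom(c,a)$ lie in $\Mod(GA)$ for $a\in CA$. This follows from \eqref{eq:G} and its mirror image.
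\end{proof}

\subsection{Balanced categories}
Extensions are not stable under pullback \cite[Appendix A]{LLS}, so we restrict the objects. Call $A$ \emph{balanced} if every object is a summand of an object with class $0$ in $K_0(A)$. Every element of $K_0(A)$ is then the class of an object. The categories $CA$, $GA$, and $R\otimes A$ are balanced, because they receive dense functors from categories with $K_0=0$.

Let $\cS\subset\Add$ be the full subcategory of balanced categories. A \emph{cover} is the second functor of an extension whose three terms lie in $\cS$.

\begin{lemma}\label{lem:site}
Covers are stable under base change in $\cS$ and under composition.
\end{lemma}
\begin{proof}
First let $A\to E\to Q$ be an extension with $A,Q\in\cS$, and let $e\in E$. An object of $Q$ of class $-[pe]$ lifts to some $e'$ by Lemma \ref{lem:lift}(i). Then $[e\oplus e']$ comes from $K_0(A)$, so it equals $-[a]$ for some $a\in A$. Hence $E\in\cS$.

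If $B\to Q$ is a functor with $B\in\cS$, then objects of $B$ of class $0$ lift to $B\times_QE$. So Lemma \ref{lem:lift}(ii) gives base change. Finally, let $\tilde E\to E$ be a cover with kernel $I$, and put $\tilde A=A\times_E\tilde E$. Then $I\to\tilde A\to A$ is an extension in $\cS$, and so $\tilde E/\tilde A\simeq E/A$.
\end{proof}

The sieves containing a cover therefore form a Grothendieck topology on $\cS$.

\section{Periodic complexes}

Let $\Lambda$ be the $k$-linearization of the pointed category with objects $0,1\in\Z/2$ and arrows $0\rightleftarrows1$ whose two composites are zero. For $P\in\Add$ put $\Ch(P)=\Fun_k(\Lambda,P)$.

Each $\Lambda(i,j)$ is $k$, and composition $\Lambda(j,i+1)\otimes\Lambda(i,j)\to\Lambda(i,i+1)$ is an equivalence. Hence the left adjoint $L_i$ of $\ev_i:\Fun_k(\Lambda,\Perf P)\to\Perf P$ is also right adjoint to $\ev_{i+1}$. Put $LX=L_0X_0\oplus L_1X_1$ and $IX=L_1X_0\oplus L_0X_1$. The counit $LX\to X$ and the unit $X\to IX$ are degreewise split.

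Let $\Ac(P)\subset\Ch(P)$ consist of the summands of the objects $L_0x\oplus L_1y$ with $x,y\in P$. Let $\cD(P)$ and $\cD_0(P)$ be the thick subcategories of $\Fun_k(\Lambda,\Perf P)$ generated by $\Ch(P)$ and $\Ac(P)$. Define
$$\Per(P)=\cD(P)/\cD_0(P)\in\Cat.$$
Write $\iota$ for the functor which places an object of $P$ in degree $0$.

We apply Waldhausen's $S_\bullet$-construction with the following cofibrations: the split monomorphisms in $P$ and $\Ac(P)$, the degreewise split monomorphisms in $\Ch(P)$, and all maps in a stable category.

\begin{lemma}\label{lem:per}
Let $P\in\Add$.
\begin{itemize}
\item[(i)] The objects of $\Ch(P)$ span a dense stable subcategory of $\Per(P)$. The group of maps $X\to Y$ in it is the cokernel of $[X,LY]\to[X,Y]$.
\item[(ii)] For every $n$, the sequence $S_n\Ac(P)\to S_n\Ch(P)\to(S_n\Per P)^\oplus$ is an extension.
\item[(iii)] The functors $\ev_0,\ev_1:\Ac(P)\to P$ induce the same map on $\pi_0H$ for every left exact $H$.
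\end{itemize}
\end{lemma}
\begin{proof}
Mapping spectra between objects of $\Ch(P)$ and of $\Ac(P)$ are connective in both directions. So the first term of the cofiber sequence
$$\hom(X,\Ac P)\otimes_{\Ac P}\hom(\Ac P,Y)\to\hom_{\cD(P)}(X,Y)\to\hom_{\Per P}(X,Y)$$
is connective. It therefore remains a cofiber sequence after taking connective covers. This shows that $\Ch(P)/\Ac(P)\to\Per(P)^\oplus$ is an embedding. Every map from $\Ac(P)$ to $Y$ factors through $LY$, which gives the formula in (i). In $\Per(P)$, the object $X[-1]$ is represented by $\fib(LX\to X)$, and the cofiber of $X\to Y$ by that of $X\to Y\oplus IX$. Both lie in $\Ch(P)$. This proves (i).

We have $S_n\Per(P)=S_n\cD(P)/S_n\cD_0(P)$. Both $S_n\Ac(P)$ and $S_n\cD_0(P)$ are generated by the filtered objects $a_{\geq i}$, which equal $a\in\Ac(P)$ from step $i$ on and are zero before. The spectra
$$\hom(a_{\geq i},X)=\hom(a,X_i),\qquad\hom(X,a_{\geq i})=\hom(X_n/X_{i-1},a)$$
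are connective for $X=(X_1\to\cdots\to X_n)\in S_n\Ch(P)$. So the same argument shows that the quotient embeds in $(S_n\Per P)^\oplus$. Any string of maps in the subcategory of (i) lifts to $\Ch(P)$, and becomes a string of cofibrations after adding objects $IX$. This gives density and proves (ii).

For (iii), we have $\Ac(P)\simeq\Lambda^\op\otimes P$, and $\ev_i$ is the tensor product with the module $\Lambda(-,i)$. Both of these modules are extensions of the two modules of rank one, in opposite orders. Apply Lemma \ref{lem:add}.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $\cC\to\cD$ be an embedding in $\Cat$. For all large $\kappa$, any functor $\cC\to\Per(P)$ in $\Cat$ extends to a map of null sequences
$$(\cC\to\cD\to\cD/\cC)\longrightarrow(\Per P\to\Per CP\to\Per\Sigma P).$$
\end{lemma}
\begin{proof}
The category $\Ch(CP)$ has sums indexed by $\kappa$. By the formula in Lemma \ref{lem:per}(i), they remain sums in the stable subcategory described there. That subcategory is therefore idempotent complete, and equals $\Per(CP)$. So $\Per(CP)$ has $\kappa^+$-small colimits. Take the composite
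$$\cD\to\Ind(\cC)^{\kappa^+}\to\Ind(\Per CP)^{\kappa^+}\xrightarrow{\colim}\Per(CP),$$
whose first functor is the restricted Yoneda functor. These functors are $k$-linear, since $\Perf(k)$ is rigid. Now pass to quotients.
\end{proof}

\begin{lemma}\label{lem:patch}
The functor $\Per(GA)\to\Per(CA)\times_{\Per(\Sigma A)}\Per(CA)$ is an equivalence.
\end{lemma}
\begin{proof}
For $Y\in\cD(P)$ put $Y^{(0)}=Y$ and $Y^{(n+1)}=\cofib(LY^{(n)}\to Y^{(n)})$. The transition maps are degreewise null and have fibers in $\cD_0(P)$. Hence $\hom_{\Per P}(X,Y)=\colim_n\hom_{\cD(P)}(X,Y^{(n)})$. By Lemma \ref{lem:lift}(ii), mapping spectra in $\cD(GA)$ are pullbacks. So the functor is fully faithful.

Let $(X,X',\phi)$ be an object of the target. By the previous proof we may take $X,X'\in\Ch(CA)$. By Lemmas \ref{lem:lift}(i) and \ref{lem:per}(ii), $\phi$ lifts to an equivalence $X\oplus a\simeq X'\oplus a'$ in $\Ch(\Sigma A)$, with $a,a'\in\Ac(\Sigma A)$. Choose $N\in\Ac(CA)$ whose image contains $a\oplus a'$ as a summand. Then $\phi\oplus\phi^{-1}$ lifts to an equivalence $X\oplus X'\oplus N\simeq X'\oplus X\oplus N$ in $\Ch(\Sigma A)$. This is an object of $\Ch(GA)$ whose image contains $(X,X',\phi)$ as a summand.
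\end{proof}

\section{Delooping}

\begin{proposition}\label{prop:deloop}
Let $H:\Add^\op\to\Sp_{\geq0}$ be split exact, and let $H\to F$ be a map to a localizing functor $F:\Add^\op\to\Sp$. Then this map factors through a localizing functor $H^\sharp$ with $\tau_{\geq0}H^\sharp\simeq H$. Moreover, every element in the image of
$$\pi_{-1}H^\sharp(B)\longrightarrow\pi_{-1}F(B)\simeq\pi_{-1}F(R\otimes B)$$
vanishes on some cover of $R\otimes B$.
\end{proposition}
\begin{proof}
We first consider a split exact functor $H$ defined only on $\cS$. Given an extension $A\to E\to Q$ in $\cS$, let $E^{[\bullet]}$ be the \v Cech nerve of $E\to Q$. Lemma \ref{lem:site} gives extensions $A^{n+1}\to E^{[n]}\to Q$. Since $A\to0$ has a section, $\Tot H(A^{\bullet+1})=0$. Hence $H$ is a sheaf with values in $\Sp_{\geq0}$. Likewise $F$ is a sheaf of spectra.

Let $H^+$ be the sheafification of $H[1]$ with values in $\Sp_{\geq0}$. Sheafification is left exact, so $\Omega H^+\simeq H$. Put $H^0=\pi_0H$ and $H^1=\pi_0H^+$. Every class in $H^1$ vanishes on a cover. We claim that $H^+$ is again split exact.

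\emph{Step 1: a connecting map.} Let $D^n$ be the fiber in $\Sp$ of $H(E^{[n]})\to H(A^{n+1})$. Apply split exactness to $A^n\to E^{[n]}\to E$ and to $A^n\to A^{n+1}\to A$. It shows that $D^\bullet$ is constant. So $\Tot H(E^{[\bullet]})\simeq D^0$ in $\Sp$.

Now consider the map
$$c:H^+(Q)\longrightarrow\tau_{\geq0}\fib\bigl(H^+(E)\to H^+(A)\bigr).$$
By descent, the components of the source lying over $0\in H^1(E)$ form $\tau_{\geq0}\Tot(H(E^{[\bullet]})[1])$. Those of the target form $D^0[1]$. Hence $c$ is an equivalence on these components. In particular, there is an exact sequence, natural in the extension,
$$H^0(E)\to H^0(A)\xrightarrow{\delta}H^1(Q)\to H^1(E).$$

\emph{Step 2: left exactness.} It remains to show that a class $\xi\in H^1(E)$ with $\xi|_A=0$ comes from $H^1(Q)$. Choose a cover $\tilde E\to E$ killing $\xi$, with kernel $I$. Then $\xi=\delta z$ for some $z\in H^0(I)$. Put $\tilde A=A\times_E\tilde E$. The sequence of $I\to\tilde A\to A$ shows that $z$ extends to some $\tilde z\in H^0(\tilde A)$. The extension $\tilde A\to\tilde E\to Q$ gives $\delta\tilde z\in H^1(Q)$, which maps to $\xi$ by naturality.

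\emph{Step 3: split exactness.} Suppose that $p:E\to Q$ has a section $s$, and let $\xi\in H^1(A)$. We must extend $\xi$ to $E$.

Write $\xi=\delta z$ for an extension $I\to\tilde A\to A$ in $\cS$. Since $H$ is split exact, $z$ extends to $GI$. By Lemma \ref{lem:G}, $\xi$ extends to $P=GA$ for all large $\kappa$. Repeating this argument extends it to $GP$, hence to a class $\eta\in H^1(R\otimes P)$.

The functor $H^+(R\otimes-)$ is left exact on $\Add$. By Lemma \ref{lem:per}, the class $\ev_0^*\eta-\ev_1^*\eta$ therefore comes from a class $\eta'\in H^1(R\otimes\Per(P)^\oplus)$, and $\iota^*\eta'=\eta$.

By Lemma \ref{lem:fold}, $\iota$ extends from $A$ to a functor $r:E\to\Per(CA)$ whose composite to $\Per(\Sigma A)$ factors through $p$. By Lemma \ref{lem:patch}, the pair $(r,rsp)$ defines a functor $E\to\Per(P)^\oplus$. It restricts on $A$ to $A\to P\xrightarrow{\iota}\Per(P)^\oplus$. So the pullback of $\eta'$ to $E$ extends $\xi$. This proves the claim.

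The successive deloopings $H,H^+,H^{++},\ldots$ form a spectrum valued functor on $\cS$ which sends extensions to fiber sequences. It maps to $F$ by the universal property of sheafification. Let $H^\sharp$ be its composite with $R\otimes-$. The last assertion holds because $\pi_{-1}H^\sharp(B)=H^1(R\otimes B)$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

Put $\cL=\Add[W^{-1}]$, and factor $U$ as $\Add\xrightarrow{\gamma}\cL\xrightarrow{\Phi}\Mot$. Call an embedding \emph{trivial} if it lies in $W$. Trivial embeddings are stable under tensor products, pushouts, and transfinite composition.

\begin{lemma}\label{lem:L}
The category $\cL$ is additive and cocomplete. The functor $\gamma$ preserves sums and pushouts along embeddings. Every map $\gamma B\to\gamma A$ equals $\gamma(s)^{-1}\gamma(g)$ for embeddings $B\xrightarrow{g}A'\xleftarrow{s}A$ with $s$ trivial. The functor $\Phi$ is conservative and preserves colimits.
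\end{lemma}
\begin{proof}
Let $a,b:k\to R$ be the two components of the embedding $k\times k\to R$. Both are trivial embeddings. Glue four copies of $R$ along $k$ to form
$$Z=R\sqcup_{a,a}R\sqcup_{b,b}R\sqcup_{a,a}R.$$
Each copy of $R$ embeds trivially in $Z$, so the fold map $Z\to R$ lies in $W$. The functor $k\times k\times k\to R\sqcup_{b,b}R$ is a composite of pushouts of $k\times k\to R$. Hence $(a,a):k\times k\to R\sqcup_{b,b}R$ is an embedding. So is its pushout $R\times R\to Z$, given by the two outer copies.

For $f:A\to B$ put $\Cyl(f)=(Z\otimes A)\sqcup_{R\otimes A}(R\otimes B)$. Then $R\otimes f$ factors as an embedding $R\otimes A\to\Cyl(f)$ followed by a map in $W$. The latter is a retraction of the trivial embedding of $R\otimes B$.

Let $\Add'$ be the colimit of the sequence $\Add\to\Add\to\cdots$ along $R\otimes-$. Take as cofibrations the maps which are eventually embeddings, and as weak equivalences those which are in $W$. By the above, $\Add'$ is a category of cofibrant objects. We apply \cite[Theorem 7.2.16 and Proposition 7.5.6]{Ci}, recalled in \cite[\S2]{RSW}. The localization of $\Add'$ has finite colimits, pushouts along cofibrations are preserved, and every map is a left fraction whose denominator is a trivial cofibration. Localization commutes with filtered colimits, and $R\otimes-$ is equivalent to the identity of $\cL$. So this localization is $\cL$.

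Composing a fraction with the embeddings $A\to R^{\otimes n}\otimes A$ and $B\to R^{\otimes n}\otimes B$ gives a fraction in $\Add$. Passing to $\Cyl(g)$ makes its numerator $g$ an embedding. The biproducts of $\Add$ descend to $\cL$, and the shear maps lie in $W$, so $\cL$ is additive.

We show that $[\gamma(\bigoplus B_i),\gamma A]\to\prod[\gamma B_i,\gamma A]$ is bijective. It is onto because the wide pushout of a family of denominators is a common denominator. For injectivity it suffices to consider a functor $f:\bigoplus B_i\to A$ with every $\gamma(f_i)$ zero. Then $A\to A\sqcup_{B_i}CB_i$ has a retraction in $\cL$. Write it as a fraction with numerator an embedding $A\sqcup_{B_i}CB_i\to A_i$. Each composite $A\to A_i$ is a trivial embedding, and so is their wide pushout $A\to A'$. The composite of $f$ with it factors through $\bigoplus CB_i$. Hence $\gamma(f)=0$.

Suspension in $\cL$ is induced by $\Sigma k\otimes-$, which preserves sums. So the same bijection holds on all homotopy groups of mapping spaces, and $\gamma$ preserves sums. The assertions on $\Phi$ follow from the description of maps as fractions.
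\end{proof}

\begin{lemma}\label{lem:transfer}
Let $T:\Add\to\cT$ be localizing, where $\cT$ has countable colimits. Let $A,B\in\Add$, with $B$ an $\omega_1$-compact object. There is a homomorphism
$$\theta:[UB,UA]\longrightarrow[TB,TA]$$
with the following properties.
\begin{itemize}
\item[(i)] We have $\theta(Uf)=Tf$ for every functor $f:B\to A$.
\item[(ii)] Suppose $VT\simeq\Psi U$, where $V:\cT\to\cT'$ preserves countable colimits and $\Psi:\Mot\to\cT'$ is exact, with $\cT'$ stable and countably cocomplete. Then $V\theta(\phi)=\Psi(\phi)$ for all $\phi$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\cE$ one of the Waldhausen categories considered above, regard $S_n\cE$ as an object of $\Add$, and put
$$T^\ex(\cE)=|T(S_\bullet\cE)|[-1],\qquad K(B,\cE)=\Omega|\Map(B,S_\bullet\cE)|.$$
The latter is the $K$-theory space of $\Fun_k(B,\cE)$. Applying $T$ gives a natural map
$$c_T:K(B,\cE)\to\Map(TB,T^\ex\cE).$$
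For split cofibrations we have $T(S_nP)\simeq T(P)^n$, so $T^\ex(P)\simeq T(P)$. By Lemma \ref{lem:per}(ii), there is a cofiber sequence
\begin{equation}\label{eq:euler}
T(\Ac P)\to T^\ex(\Ch P)\to T^\ex(\Per P).
\end{equation}
By Lemma \ref{lem:per}(iii), the map $\ev_0-\ev_1$ descends to a map $\chi:T^\ex(\Per P)\to T(P)$. It satisfies $\chi\iota=\id$.

Starting from $\iota:\Perf A\to\Per A$, apply Lemma \ref{lem:fold} twice, to embeddings of the form $\cC\to\Ind(\cC)^{\omega_1}$. This gives
$$\beta:\Calk^2(\Perf A)\to\Per(P),\qquad P=\Sigma\Sigma A.$$
The middle terms of the sequences in that lemma have countable sums, as do those of the sequences defining $\Sigma A$ and $\Sigma\Sigma A$. So all of these sequences give suspension maps $\partial$, both on $K(B,-)$ and on localizing invariants. By naturality,
\begin{equation}\label{eq:beta}
\beta\partial^2=\partial^2\iota=\iota\partial^2.
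\end{equation}

Use \eqref{eq:Ef} to identify $[UB,UA]$ with $\pi_2K(B,\Calk^2\Perf A)$. Define $\theta$ as $\chi c_T\beta$, which lands in $\pi_2\Map(TB,TP)\simeq[TB,TA]$. The map $Uf$ corresponds to $\partial^2[f]$. So (i) follows from \eqref{eq:beta} and $\chi\iota=\id$.

For (ii), put $M=\Psi U:\Cat\to\cT'$. For stable $\cD$, the counits $\Perf((S_n\cD)^\oplus)\to S_n\cD$ induce
$$\epsilon:VT^\ex(\cD)\to|M(S_\bullet\cD)|[-1]\simeq M(\cD).$$
The composite of $Vc_T$ with $\epsilon$ is the canonical map $K(B,\cD)\to\Map(MB,M\cD)$. The image of \eqref{eq:euler} under $V$ maps to the cofiber sequence
$$M(\cD_0P)\to M(\cD P)\to M(\Per P),$$
by an equivalence on first terms. So the square formed by the other terms is a pushout. Hence $V\chi$ and $\ev_0-\ev_1:M(\cD P)\to M(P)$ glue to a map $\chi':M(\Per P)\to M(P)$, with $\chi'\epsilon=V\chi$ and $\chi'\iota=\id$. We obtain
$$\partial^2V\theta(\phi)=\chi'\beta\partial^2\Psi(\phi)=\chi'\iota\partial^2\Psi(\phi)=\partial^2\Psi(\phi),$$
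and $\partial^2:M(A)[2]\to M(P)$ is an equivalence.
\end{proof}

\begin{lemma}\label{lem:small}
Let $X\in\Add$ satisfy $UX\simeq UB[n]$ for some $\omega_1$-compact $B$. Then $X$ is a filtered colimit of $\omega_1$-compact objects $X_i$ such that each $X_i\to X$ lies in $W$.
\end{lemma}
\begin{proof}
Consider the category of all $\omega_1$-compact objects $X_i$ over $X$. It is $\omega_1$-filtered and has sequential colimits. Put $N_i=\fib(UX_i\to UX)$. By \eqref{eq:Ef}, the functor $\hom(N_i,U-)$ preserves $\omega_1$-filtered colimits. So $\colim_j\hom(N_i,N_j)=0$, and some transition map $N_i\to N_j$ is null. Iterating and taking the sequential colimit, we map $X_i$ to some $X_l$ with $N_l=0$. Such objects therefore form a filtered cofinal subcategory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) Fix $A$. Let $H$ be the connective spectrum $\Map_\cL(\gamma-,\gamma A)$, and let $F=\hom(U-,UA)$. By Lemma \ref{lem:L}, $H$ is left exact. It is split exact because, for a split extension $I\to E\to Q$, the functor $I\times Q\to E$ lies in $W$. Proposition \ref{prop:deloop} gives $H^\sharp\to F$. Regard this arrow as a localizing functor $T:\Add\to\Fun([1],\Sp)^\op$, and apply Lemma \ref{lem:transfer} with $V$ the target functor.

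Let $B$ be $\omega_1$-compact. For $\phi:UB\to UA$, the map $\theta(\phi):H^\sharp(A)\to H^\sharp(B)$ lies over $\phi^*$. So it sends $\id_{\gamma A}$ to a preimage of $\phi$ in $[\gamma B,\gamma A]$. If a functor $f:B\to A$ has $Uf=0$, then $H^\sharp(f)=\theta(0)=0$, whence $\gamma f=0$. Since $A$ is arbitrary and maps are fractions, $[\gamma B,\gamma A]\to[UB,UA]$ is bijective.

By Lemma \ref{lem:small}, every suspension of $\gamma B$ is again the image of an $\omega_1$-compact object. So $\Phi$ is an equivalence on all mapping spaces out of $\gamma B$. The same then holds for any source in the closure $\cL'$ of these objects under colimits. Thus $\Phi(\cL')$ is closed under colimits. It contains every $UA$, because $U$ is finitary. An equivalence $\Phi Y\simeq UA$ with $Y\in\cL'$ lifts to a map $Y\to\gamma A$, which is invertible because $\Phi$ is conservative. Hence $\cL'=\cL$.

(ii) Closure under colimits has just been shown. It remains to prove that every map $\phi:Y\to UA[1]$ with $Y\in\Mot_{\geq0}$ has its fiber in $\Mot_{\geq0}$. If $Y=\colim Y_i$, then $\fib(\phi)$ is the colimit under $UA$ of the objects $\fib(\phi|_{Y_i})$. So we may assume that $Y=UB$ with $B$ an $\omega_1$-compact object.

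The identity class in $\pi_0H^\sharp(A)\simeq\pi_{-1}H^\sharp(\Sigma A)$ maps to an equivalence $U\Sigma A\simeq UA[1]$. Lemma \ref{lem:transfer}, applied to $B$ and $\Sigma A$, then lifts $\phi$ to $\pi_{-1}H^\sharp(B)$. Hence $\phi$ vanishes on a cover $E\to R\otimes B$, with kernel $I$ say. It therefore factors through $UI[1]$, and
$$\fib(\phi)\simeq\cofib(UI\to UE\oplus UA)\in\Mot_{\geq0}.$$

(iii) Let $T$ be finitary and localizing. If $B$ is $\omega_1$-compact and $UB=0$, then $\id_{TB}=\theta(0)=0$. By Lemma \ref{lem:small}, $T$ vanishes on every $X$ with $UX=0$. Taking $X=A\sqcup_BCB$ shows that $T$ inverts every map $B\to A$ in $W$. So $T$ factors uniquely through $\cL$. By Lemma \ref{lem:L}, the factorization preserves sums and cofibers, hence all colimits. The converse is immediate from (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Let $\Add^0\subset\Add$ consist of the categories with discrete mapping spectra. We treat both cases at once. In the flat case, all algebras, mapping modules, and terms of mapping complexes are required to be flat.

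Let $\Gamma$ be the ring of row- and column-finite $\mathbb N\times\mathbb N$ integer matrices, and put $\Gamma_k=k\otimes_\Z\Gamma$. The ring $\Gamma$ is torsion-free and admits an Eilenberg swindle. The idempotent $e_{11}$ gives an embedding $k\to\proj(\Gamma_k)$.

\begin{lemma}\label{lem:KT}
The functor $\Add^0[W^{-1}]\to\cL$ is an equivalence.
\end{lemma}
\begin{proof}
Let $\mathbf D$ be the ordinary category of small dg categories concentrated in homological degrees $\geq0$. By rectification \cite{Ha,He}, additive idempotent completion $q:\mathbf D\to\Add$ is a Dwyer--Kan localization. In the flat case this uses functorial cofibrant replacement. Similarly, $\Add^0$ is a localization of the category $\mathbf D^0\subset\mathbf D$ of ordinary $k$-linear categories.

Let $\mathcal A\in\mathbf D$. For an object $x$ and $n\geq1$, let $D_nx$ be the cone of the identity of the representable module $x[n-1]$. Let $\cE$ be the ordinary category with objects the $x$ and the $D_nx$, and with closed degree zero module maps as morphisms. It is functorial in $\mathcal A$, and
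$$\cE(x,M)=M(x)_0,\qquad\cE(D_nx,M)=M(x)_n.$$
Put $E=q\cE$, and let $D\subset E$ be generated by the $D_nx$.

Let $\mathcal A'$ be the connective cover of the full dg category of modules on the objects of $\cE$. Since the $D_nx$ are contractible, $q\mathcal A\simeq q\mathcal A'$. We obtain a natural dense functor $E\to q\mathcal A$ which vanishes on $D$. By the displayed formulas, the cofiber of $\cE(x,-)\to\mathcal A'(x,-)$ is a bounded below complex with terms $\cE(D_nx,-)$. The criterion of \S\ref{sub:ext}, for left modules, shows that $D\to E\to q\mathcal A$ is an extension.

Put $\Gamma D=\proj(\Gamma_k)\otimes D$ and $J(\mathcal A)=E\sqcup_D\Gamma D$. The natural functor $J(\mathcal A)\to E/D\simeq q\mathcal A$ lies in $W$. We claim that $J(\mathcal A)\in\Add^0$. Both $E$ and $\Gamma D$ lie in $\Add^0$ and embed in $J(\mathcal A)$. They become orthogonal in $J(\mathcal A)/D=E/D\times\Gamma D/D$. So, by \eqref{eq:quot}, the spectra of maps between $e\in E$ and $\Gamma_k\otimes d$ are tensor products over $D$. As $\Gamma e_{11}$ and $e_{11}\Gamma$ are free abelian groups, these are sums of copies of $E(e,d)$ or of $E(d,e)$. This proves the claim.

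Hence $J$ induces a functor $\cL\to\Add^0[W^{-1}]$. The transformation $J\to q$, on $\mathbf D$ and on $\mathbf D^0$, shows that it is a two-sided inverse.
\end{proof}

An algebra $I$ has \emph{local units} if every finite subset lies in $eIe$ for some idempotent $e$. Let $\Alg^{\mathrm{lu}}$ be the category of such algebras. Let $\proj(I)\in\Add^0$ be generated by the modules $eI$.

\begin{lemma}\label{lem:lu}
The functor $\proj:\Alg^{\mathrm{lu}}\to\Add^0$ is a Dwyer--Kan localization.
\end{lemma}
\begin{proof}
A \emph{presentation} of a chain $P_0\to\cdots\to P_n$ in $\Add^0$ is a chain $I_\bullet$ in $\Alg^{\mathrm{lu}}$ with an equivalence $\proj(I_\bullet)\simeq P_\bullet$. The Rezk nerve computes the localization \cite{MG}. So, by Quillen's Theorem A, it suffices to show that the category of presentations of each chain is weakly contractible.

It is non-empty. Choose generating families $(x_s)_{s\in S_j}$ of $P_j$, each containing the image of the previous one as a subfamily, and put $I_j=\bigoplus_{s,t}P_j(x_s,x_t)$.

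Fix a presentation $I'_\bullet$. For any presentation $I_\bullet$, form the linking algebras
$$I''_j=\colim_{e,e'}\operatorname{End}_{P_j}(eI_j\oplus e'I'_j),$$
where $e$ and $e'$ run over the directed sets of idempotents. The maps of presentations $I_\bullet\to I''_\bullet\leftarrow I'_\bullet$ are natural in $I_\bullet$, and they contract the category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $I\in\Alg^{\mathrm{lu}}$, matrix multiplication defines a unital algebra $\tilde I=M_\infty(I)\rtimes\Gamma_k$. The ideal $M_\infty(I)$ is the filtered union of the modules $e\tilde I$ over its idempotents $e$. So $\proj(I)\to\proj(\tilde I)\to\proj(\Gamma_k)$ is an extension by \S\ref{sub:ext}. Hence the natural corner inclusion $I\to\tilde I$ lies in $W$. It follows that $\Alg[W^{-1}]\simeq\Alg^{\mathrm{lu}}[W^{-1}]$. Conclude by Lemmas \ref{lem:KT} and \ref{lem:lu} and Theorem \ref{thm:1}.
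\end{proof}

\section{Proof of Theorem \ref{thm:3}}

\begin{proof}
We first show that an operation $\varphi$ is natural for non-unital homomorphisms. Such a homomorphism factors as $j:A\to A\times k$ followed by a unital one. An element of the target of $\varphi$ at $A\times k$ is determined by its images under the two unital projections. For $\varphi(jx,\ldots)$ these images are $\varphi(x,\ldots)$ and $\varphi(0,\ldots)=0$. So $\varphi$ commutes with $j$.

Thus operations are natural transformations of set valued functors on $(\Alg^{\mathrm{fl}})^r$. Both functors factor through $\mathrm{Ho}(\Mot_{\geq0})^r$, since $U$ is symmetric monoidal and the algebras are flat. By Theorem \ref{thm:2}, this category is a localization of $(\Alg^{\mathrm{fl}})^r$. So $\varphi$ descends uniquely to it. There its source is corepresented by $(X_1,\ldots,X_r)$, and the Yoneda lemma gives the result.
\end{proof}

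\section{Proof of Theorem \ref{thm:4}}

Let $k=\bS$. We construct a map into an infinite sum of bounded below motives, and a finitary invariant of additive categories on which all of its components act non-trivially on one class.

Let $T=KU/2\otimes TC$, an exact functor $\Mot\to\Sp$. The functor $TC/2$ preserves filtered colimits of connective cyclotomic spectra \cite[\S2]{CMM}. So the restriction of $T$ to $\Add$ is finitary. It extends to a colimit preserving functor $\overline T:\Mot_{\mathrm{pst}}\to\Sp$. By Theorem \ref{thm:1}, $\overline T$ agrees with $T$ on bounded below objects.

Let $X$ be the $THH$ of the spherical algebra of a pointed monoid, with its Frobenius lift $\psi$. After $2$-completion there is a natural cofiber sequence
$$X\oplus X_{hS^1}[1]\xrightarrow{(1-\psi,\ \mathrm{transfer})}X\longrightarrow TC[1];$$
see \cite[\S IV.3]{NS}. Let $\tau\in\pi_{-1}T(\bS[x])$ be the image of $[x]\in\pi_0X$. It is fixed by $x\mapsto x^2$, since $\psi[x]=[x^2]$. It is killed by $x\mapsto0$. Its image $\tau_1\in\pi_{-1}T(\bS)$ under $x\mapsto1$ is non-zero. Indeed, for $X=\bS$ we have $1-\psi=0$, and the transfer vanishes in $KU/2$-homology by parity.

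Let $w$ be a power of $2$, and let $g$ generate $\Z/w$. Let $x$ act on $\bS[\Z/w]$ by $g$, and let the group act by translation. This defines a map
$$m_w:\Sigma^\infty_+B\Z/w\otimes U(\bS[x])\longrightarrow\one.$$
The class $\tau$ is fixed by $x\mapsto x^w$, and $g^w=1$. Hence $m_w(\tau)$ is the composite
\begin{equation}\label{eq:mw}
\Sigma^\infty_+B\Z/w\xrightarrow{\mathrm{tr}}\bS\xrightarrow{\tau_1}T(\bS)[1],
\end{equation}
where $\mathrm{tr}$ is the transfer.

Put $A_n=\bS[t]/t^n$, a pointed monoid algebra. The equivariant automorphism $1-tg$ of $A_n[\Z/w]$ defines a map $c_w:\Sigma^\infty_+B\Z/w\,[1]\to K(A_n)$.

\begin{lemma}\label{lem:Y}
For each power $n\geq2$ of $2$ there are a power $w$ of $2$ and a finite complex $Y_n\to B\Z/w$ on which $c_w$ is null and \eqref{eq:mw} is not.
\end{lemma}
\begin{proof}
Put $s=4n$, $d=2^s$, and $w=2dn$. Let $\mathcal P$ be the poset of non-empty subsets $S\subset\Z/w$ in which some element is at distance $\geq n$ from its cyclic successor.

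We first show that $c_w$ is null on $|\mathcal P|_{h\Z/w}$. Let $Q^{(n)}$ be the $\bS$-linear path category of the cyclic quiver on $\Z/w$, with paths of length $\geq n$ set to zero. Let $Q=\lim_jQ^{(j)}$ be the completed path category. Write $Q_S$ and $Q^{(n)}_S$ for the full subcategories on $S$. Let $\widetilde K$ denote $K$-theory modulo one copy of $K(\bS)$ for each vertex.

For $i\notin S$, the $Q_S$-module $Q(-,i)$ is represented by the predecessor of $i$ in $S$. By \eqref{eq:quot}, the object $i$ has endomorphisms $\bS$ in $Q_{S\cup\{i\}}/Q_S$. Hence $\widetilde K(Q_S)\simeq\widetilde K(Q)$ for all non-empty $S$. On the other hand, for $S\in\mathcal P$ no non-zero path in $Q^{(n)}_S$ crosses the long gap. So this category is triangular and $\widetilde K(Q^{(n)}_S)=0$.

Sending every arrow to $t$ gives rotation equivariant diagrams $Q_S\to Q^{(n)}_S\to A_n$. Taking the colimit over $\mathcal P$ shows that
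$$(|\mathcal P|_+\otimes\widetilde K(Q))_{h\Z/w}\to\widetilde K(A_n)$$
is null. The automorphism $1-(\text{sum of the arrows})$ of the sum of all vertices gives an equivariant map $\bS[1]\to\widetilde K(Q)$, which lifts $c_w$. So $c_w$ is null on $|\mathcal P|_{h\Z/w}$ in $\widetilde K(A_n)$. It is then null in $K(A_n)$, since it vanishes at $t=0$.

Let $L$ be the standard character of $\Z/w$ and put $\lambda=L\oplus L^2\oplus\cdots\oplus L^d$. Consider the convex hull in $\lambda$ of the $w$ points $(\zeta,\zeta^2,\ldots,\zeta^d)$ with $\zeta^w=1$. A non-zero trigonometric polynomial of degree $\leq d$ has at most $2d$ zeros. So this polytope has full dimension, and every proper face has at most $2d=w/n$ vertices. The vertex sets of these faces therefore lie in $\mathcal P$. This gives an equivariant map from the sphere $S(\lambda)$ to $|\mathcal P|$.

We have $(KU/2)^0(B\Z/w)=\mathbb F_2[L]/(1-L)^w$. The class of $\mathrm{tr}$ is the regular representation, which is non-zero. The Euler class $\prod_{i\leq d}(1-L^i)$ of $\lambda$ is divisible by $1-L$ to the power
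$$\textstyle\sum_{i=1}^d2^{v_2(i)}=(s+2)d/2\geq w,$$
so it vanishes. By the Gysin sequence, the class of $\mathrm{tr}$ stays non-zero on $S(\lambda)_{h\Z/w}$. The $KU/2$-cohomology groups of finite complexes are finite, so it is non-zero on some finite subcomplex $Y_n$. Finally, $KU/2$ is a field spectrum, so $\tau_1$ induces a split monomorphism $KU/2\to T(\bS)[1]$. Hence \eqref{eq:mw} is non-zero on $Y_n$.
\end{proof}

Let $\cN$ and $\cN_n$ be the thick subcategories generated by $\bS$ in $\bS[t]$-modules and in $A_n$-modules. Write objects of $\cN$ as pairs $(V,\nu)$, and put $N=U(\cN)[1]$ and $N_n=U(\cN_n)[1]$. Then $N=\cofib(U\bS[t]\to U\bS[t^{\pm1}])$ lies in $\Mot_{\geq0}$. The automorphism $1-\nu\otimes x$ of $V\otimes\bS[x]$ defines a map $u:N\to U(\bS[x])$.

\begin{lemma}\label{lem:nil}
We have $N\simeq\colim N_n$, and $\tau=u(\tau')$ for some $\tau'\in\pi_{-1}T(N)$.
\end{lemma}
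\begin{proof}
The cofiber $F_n$ of $\bS\otimes_{\bS[t]}\bS\to\bS\otimes_{A_n}\bS$ is graded by the degree in $t$. Its integral homology shows that its non-zero pieces are $\bS[2i]$ in degree $in$ and $\bS[2i+1]$ in degree $in+1$, for $i\geq1$. So $F_{2n}\to F_n$ is null by connectivity. Dualizing gives $\colim\hom_{A_n}(\bS,\bS)\simeq\hom_{\bS[t]}(\bS,\bS)$. Hence $\cN\simeq\colim\cN_n$.

The second claim is Bass's argument for the fundamental theorem. Let $\partial:U(\bS[x])\to N$ be the boundary of $\cN\to\Perf(\mathbb P^1)\to\Perf(\bS[x])$, where $\mathbb P^1$ is the flat projective line and $t=x^{-1}$. The automorphism $1-\nu\otimes x$ is the ratio of two natural maps $V\otimes\mathcal O(-1)\to V\otimes\mathcal O$, with cones $(V,\nu)$ and $(V,0)$. So, after fixing the sign of $\partial$, we have $\partial u=\id-e$, where $e(V,\nu)=(V,0)$. Now $e\partial=0$, because $e$ factors through global sections on $\mathbb P^1$. Thus $\tau-u\partial\tau$ comes from $T(\mathbb P^1)$. By the projective bundle formula it comes from $T(\bS)$. It is killed by $x\mapsto0$, so it is zero.
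\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $n\geq2$ run over the powers of $2$, with $w$ and $Y_n$ as in Lemma \ref{lem:Y}. The motive $M_n=(\Sigma^\infty_+Y_n)^\vee\otimes\one$ is bounded below. The maps $m_w$ and $u$ give a map $f_n:N\to M_n$, and $f_n(\tau')\neq0$ by Lemmas \ref{lem:Y} and \ref{lem:nil}.

The restriction of $f_n$ to $N_n$ is obtained from $c_w|_{Y_n}$ through the pairing $\otimes_{A_n}:\cN_n\otimes\Perf(A_n)\to\Perf(\bS)$. So it is null, and $f_n$ factors through $N/N_n$.

For each $j$, the product $\prod_nN_j/N_{\min(j,n)}$ has finitely many non-zero factors. The colimit over $j$ of the maps from $N_j$ to these products is therefore a map $N\to\bigoplus_nN/N_n$. We obtain a map $f:N\to\bigoplus_nM_n$ in $\Mot$ with components $f_n$.

Suppose that $f$ lifts to $\Mot_{\mathrm{pst}}$. By full faithfulness on bounded below objects, the lift has components $f_n$. Applying $\overline T$ to it sends $\tau'$ to an element of $\bigoplus_n\pi_{-1}T(M_n)$ all of whose components are non-zero. This is impossible.
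\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} C.~Barwick, \emph{Multiplicative structures on algebraic $K$-theory}, Doc. Math. 20 (2015).
\bibitem{BGT1} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).
\bibitem{BGT2} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014).
\bibitem{Ci} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.
\bibitem{CT} D.-C.~Cisinski, G.~Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}, arXiv:1001.0228.
\bibitem{CMM} D.~Clausen, A.~Mathew, M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem{Ef} A.~Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.
\bibitem{Ha} R.~Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015).
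\bibitem{He} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).
\bibitem{HM} L.~Hesselholt, I.~Madsen, \emph{Cyclic polytopes and the $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997).
\bibitem{LLS} I.~Levy, J.~Liang, V.~Sosnilo, \emph{Dualizable additive categories}, arXiv:2608.04898.
\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).
\bibitem{NS} T.~Nikolaus, P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem{RSW} M.~Ramzi, V.~Sosnilo, C.~Winges, \emph{Every motive is the motive of a stable $\infty$-category}, arXiv:2503.11338.
\bibitem{Riou} J.~Riou, \emph{Algebraic $K$-theory, $\mathbb A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010).
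\bibitem{T0} G.~Tabuada, \emph{A universal characterization of the Chern character maps}, arXiv:1002.3726.
\bibitem{T} G.~Tabuada, \emph{Products, multiplicative Chern characters, and finite coefficients via non-commutative motives}, arXiv:1101.0731.
\end{thebibliography}

\end{document}
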